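\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Maximal submodules of infinite codimension]{A submodule of rank $2$
can have a maximal submodule of infinite codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely generated submodule of $H^2(\D^2)$ can have a
maximal submodule of infinite codimension. In fact, let $T$ be any cyclic
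Hilbert space operator of spectral radius less than one whose adjoint has no
eigenvalues. Then there are submodules $\cln \subseteq \cls$ of $H^2(\D^2)$
such that
\[
\rank \cls = 2 \quad \mbox{and} \quad \cls/\cln \mbox{ is similar to } (T,0).
\]
Applied to an operator without invariant subspaces, this shows that the
codimension one theorem of Guo, He and Hou for the Bergman space fails over
the bidisc in every finite rank $r \geq 2$. Examples of this kind do not
exist in rank one.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_z$ and $M_w$ be the two coordinate shifts on the Hardy space
$H^2(\D^2)$ of the bidisc. A \textit{submodule} is a closed subspace invariant
under both of them, and $[f_1, \ldots, f_r]$ stands for the smallest submodule
containing $f_1, \ldots, f_r$. The \textit{rank} of a submodule $\cls$ is
\[
\rank \cls = \inf \{ r : \cls = [f_1, \ldots, f_r] \mbox{ for some }
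f_1, \ldots, f_r \in \cls\}.
\]
A submodule $\cln \subsetneq \cls$ is \textit{maximal} in $\cls$ if no
submodule lies strictly between the two. The same terms are used for any
commuting tuple of operators in place of $(M_z, M_w)$.

A submodule of codimension one in $\cls$ is certainly maximal, and it is a
basic problem to decide when there are no other maximal submodules. For the
Hardy space of the disc there are none, by Beurling's theorem. Hedenmalm
\cite{He} proved that there are none when $\cls$ is the Bergman space of the
disc (see also \cite{At, Tr}). Guo, He and Hou \cite{GHH} extended this to
every submodule $\cls$ of the Bergman space with
$\dim (\cls \ominus z\cls) < \infty$. By \cite{ARS}, these are exactly the
submodules of finite rank.

Without a finiteness assumption one runs into the invariant subspace problem
\cite{ABFP, HRS}, which has recently been solved in the negative
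\cite{Cl, Ba}. Chen, Cheng, Fang and Hou \cite{CCFH} have since shown that
every Bergman submodule of infinite rank has a maximal submodule of infinite
codimension. In the Bergman space, therefore, finite rank is the exact
dividing line.

Much less is known over the bidisc. Restriction to the diagonal maps
$H^2(\D^2)$ onto the Bergman space, so the examples of \cite{CCFH} can be
pulled back to $H^2(\D^2)$. The submodules obtained in this way all have
infinite rank. This leaves the following question:
\begin{quote}
\textit{If $\cls$ is a submodule of $H^2(\D^2)$ of finite rank, does every
maximal submodule of $\cls$ have codimension one in $\cls$?}
\end{quote}
The case $\cls = H^2(\D^2)$ is Yang's invariant subspace problem for
two-variable Jordan blocks \cite[Section 5]{Ya}, for which Luo, Yang and Zu
conjecture a positive answer \cite[Conjecture 6.11]{LYZ}. We have not seen the
general question recorded in this form. In this paper we answer it in the
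negative, in every rank $r \geq 2$. The particular case $\cls = H^2(\D^2)$ is
not settled here.

To describe the result, let $\cln \subseteq \cls$ be submodules and put
$\cle = \cls \ominus \cln$. The quotient $\cls/\cln$ is identified with the
pair of compressions
\[
C_z = P_{\cle} M_z|_{\cle}, \qquad C_w = P_{\cle} M_w|_{\cle}.
\]
The submodules between $\cln$ and $\cls$ correspond to the joint invariant
subspaces of this pair. We say that $\cls/\cln$ is \textit{similar} to a pair
$(T_1, T_2)$ if one bounded invertible operator intertwines $C_z$ with $T_1$
and $C_w$ with $T_2$. Chattopadhyay, Das and Sarkar \cite[Lemma 2.1]{CDS}
observed that
\begin{equation}\label{eq:rank}
\rank (C_z, C_w) \leq \rank \cls.
\end{equation}
Our main result (Theorem \ref{main}) goes in the opposite direction. Write
$\rho(T)$ for the spectral radius of $T$. If $T$ is cyclic, $\rho(T) < 1$ and
$T^*$ has no eigenvalues, then there are $F, G \in H^2(\D^2)$ and a submodule
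$\cln \subseteq [F,G]$ such that
\[
[F,G]/\cln \mbox{ is similar to } (T, 0).
\]
We apply this to a quasinilpotent operator without non-trivial closed
invariant subspaces on an infinite dimensional complex Hilbert space. Such an
operator exists by \cite[Corollary 1.1]{Ba}, which refines \cite{Cl}. The
outcome (Corollary \ref{cor}) is that a submodule $\cls$ of finite rank $r$
can have a maximal submodule of infinite codimension containing $w\cls$ if
and only if $r \geq 2$.

The closest earlier construction is \cite[Theorem F]{LYZ}. It produces a
two-generated submodule that is not Hilbert--Schmidt, by making the two
generators independent along a family of discs $w = \tau z$. We borrow the
idea of working along a family of discs. Lacunary products like our $F$ go
back to Rudin \cite{Ru} and Horowitz \cite{Ho}, and recovering a functional
calculus from samples near the boundary is familiar from \cite{ABFP, HRS}.
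The new difficulty is to map $[F,G]$ \emph{onto} a prescribed infinite
dimensional module. For this we use discs $w = h_k(z)$, where the finite
Blaschke products $h_k$ are adapted to $T$, and Newton interpolation in the
variable $w$.

We write $\|\cdot\|$ for Hilbert space and operator norms, and
$\|\cdot\|_\infty$ for the supremum norm on $\D$ or $\D^2$. Let $\clr$ be the
algebra of rational functions of $z$ without poles in $\overline{\D}$, and let
$\clp = \clr[w]$. Each element of $\clp$ is a uniform limit of polynomials, so
it multiplies every submodule into itself. For a non-constant finite Blaschke
product $h$ and a holomorphic function $f$ on $\D^2$ we put
\[
\clq_h = H^2(\D) \ominus h H^2(\D), \qquad f_h(z) = f(z, h(z)).
\]

\section{Proof of the main result}

We first set up a way of sampling along one disc $w = h(z)$. Let $u$ be a
non-constant finite Blaschke product. Every $g \in H^2(\D)$ has an orthogonal
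expansion $g = \sum_{j \geq 0} g_j u^j$ with $g_j \in \clq_u$. In the algebra
$\mathrm{Hol}(\D)$, the function $g$ is then congruent to $\sum_j 6^{-j} g_j$
modulo $1 - 6u$. Every congruence class contains a polynomial, so the natural
map
\[
\clq_u \longrightarrow \mathrm{Hol}(\D)/(1-6u)\mathrm{Hol}(\D)
\]
is onto. Both spaces have dimension $\deg u$, so it is a bijection. For
$g \in \mathrm{Hol}(\D)$, let $J_u g$ be the unique element of $\clq_u$
congruent to $g$. The map $J_u$ is continuous for locally uniform convergence,
and
\begin{equation}\label{eq:J}
J_u g = \sum_{j \geq 0} 6^{-j} g_j, \qquad \|J_u g\| \leq 2 \|g\|
\qquad (g \in H^2(\D)).
\end{equation}
Since $J_u(\varphi g) = J_u(\varphi J_u g)$, it follows that
\begin{equation}\label{eq:Jmult}
\|J_u(\varphi g)\| \leq 2 \|\varphi\|_\infty \|J_u g\|
\qquad (\varphi \in H^\infty(\D),\ g \in \mathrm{Hol}(\D)).
\end{equation}

\begin{Lemma}\label{disc}
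Let $h$ be a non-constant finite Blaschke product. For $m \geq 1$ define
\[
\Gamma_{h,m} f = m^{-1/2} J_{h^m} f_h \quad (f \in H^2(\D^2)), \qquad
E_{h,m} = \frac{1}{m} \sum_{a=1}^{m} h(z)^a w^{m-a}.
\]
\begin{enumerate}
\item[(a)] If $m_1, m_2, \ldots$ are positive integers with
$m_{i+1} \geq 2 m_i$, and $u_i = h^{m_i}$, then
\[
\sum_{i \geq 1} 4^{-i} \|P_{\clq_{u_i}} g\|^2 \leq
4 \sum_{i \geq 1} 4^{-i} \|J_{u_i} g\|^2 \qquad (g \in H^2(\D)).
\]
\item[(b)] The operator $\Gamma_{h,m}$ has finite rank and norm at most $2$,
and it tends to $0$ strongly as $m \to \infty$.
\item[(c)] We have $(E_{h,m})_h = h^m$, $\|E_{h,m}\|_\infty \leq 1$ and
$\|E_{h,m}\| = m^{-1/2}$. For $\varphi \in \clp$, as $m \to \infty$,
\[
\sqrt{m}\, \varphi E_{h,m} \to 0 \mbox{ weakly}, \qquad
\|\sqrt{m}\, \varphi E_{h,m}\| \to \|\varphi_h\|.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Put $x_i = 2^{-i}\|P_{\clq_{u_i}} g\|$ and $y_i = 2^{-i}\|J_{u_i} g\|$.
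Both sequences belong to $\ell^2$. Fix $i$ and expand
$g = \sum_j g_j u_i^j$. Then $\|g_0\| = 2^i x_i$, and
$\|g_j\| \leq 2^{i+j} x_{i+j}$ because $(j+1) m_i \leq m_{i+j}$. Hence
\eqref{eq:J} gives
\[
x_i \leq y_i + \sum_{j \geq 1} 3^{-j} x_{i+j}.
\]
Thus $\|x\|_{\ell^2} \leq \|y\|_{\ell^2} + \frac12 \|x\|_{\ell^2}$, which is
the claim.

(b) The operator is bounded and of finite rank by the properties of $J_{h^m}$.
Let $f$ be a polynomial, with orthogonal expansion
$f = \sum_{a,b \geq 0} f_{ab} h^a w^b$, $f_{ab} \in \clq_h$. Then
\[
f_h = \sum_{s \geq 0} \Big(\sum_{a+b=s} f_{ab}\Big) h^s, \qquad
\Big\|\sum_{a+b=s} f_{ab}\Big\|^2 \leq (s+1) \sum_{a+b=s} \|f_{ab}\|^2.
\]
The $j$-th coefficient of $f_h$ in powers of $h^m$ collects the terms with
$jm \leq s < (j+1)m$, so its norm is at most $\sqrt{(j+1)m}\,\|f\|$. By
\eqref{eq:J},
\[
\|\Gamma_{h,m} f\| \leq \sum_{j \geq 0} 6^{-j} \sqrt{j+1}\, \|f\|
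\leq 2 \|f\|.
\]
Also $\|\Gamma_{h,m} f\| \leq 2 m^{-1/2} \|f\|_\infty$. Both remaining
assertions follow from the density of the polynomials.

(c) The first three statements are immediate. On the torus, $m|E_{h,m}|^2$ is
the Fej\'er kernel evaluated at $w \overline{h(z)}$. As $\varphi$ is
continuous there, this gives the limit of the norms. Weak convergence now
follows from $|E_{h,m}(z,w)| \leq \max(|h(z)|, |w|)^m$.
\end{proof}

From here to the end of the proof of Theorem \ref{main}, $T$ is an operator on
a complex Hilbert space $\clh$ with a cyclic unit vector $e$, such that
$\rho(T) < 1$ and $T^*$ has no eigenvalues. Then $\clh$ is separable and
infinite dimensional. Fix an orthonormal basis $\{e_k\}_{k \geq 1}$ with
$e_1 = e$. The next lemma recovers $q(T,0)e$ from the restrictions of $q$ to a
sequence of discs.

\begin{Lemma}\label{model}
There are non-constant finite Blaschke products $h_k$, functions
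$\lambda_k, \gamma_k \in \clr$ and $q_k \in \clp$ $(k \geq 1)$, and a bounded
operator
\[
\Pi = (\Pi_1, \Pi_2, \ldots) : \bigoplus_{k \geq 1} H^2(\D) \to \clh
\]
with the following properties, where $f^{[k]}$ stands for $f_{h_k}$.
\begin{enumerate}
\item[(i)] For $j < k$, the quotient $h_k/h_j$ is a Blaschke product vanishing
at $0$.
\item[(ii)] On $\overline{\D}$, the function $\gamma_k$ has no zeros and
$|\lambda_k| \leq 2|\gamma_k|$. Moreover,
$\sum_k \|\gamma_k\|_\infty < \infty$.
\item[(iii)] $q_k^{[j]} = 0$ for $j < k$, and
\[
\|\gamma_k q_k^{[k]}\|_\infty \leq 2, \qquad
\|q_k\|_\infty \sum_{j > k} \|\gamma_j\|_\infty \leq 14^{-k^2}.
\]
\item[(iv)] $\sum_k \|q_k(T,0)e - Y e_k\| < \infty$ for some invertible
operator $Y$ on $\clh$.
\item[(v)] Each $\Pi_k$ is compact, and
$q(T,0)e = \Pi\big((\lambda_k q^{[k]})_{k \geq 1}\big)$ for all $q \in \clp$.
\end{enumerate}
\end{Lemma}

\begin{proof}
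Let $\Delta \subseteq \D$ be a closed disc centred at $0$ of radius greater
than $\rho(T)$, and let $\|\cdot\|_\Delta$ be the supremum norm on it. By the
Cauchy formula, $\|f(T)\| \leq C \|f\|_\Delta$ whenever $f$ is continuous on
$\Delta$ and holomorphic inside. Fix numbers $\tau_k \in (0,1)$, $k \geq 2$,
decreasing so fast that
\begin{equation}\label{eq:tau}
\sum_{j \geq 2} j\, 2^{j^2} \tau_j \leq \frac12, \qquad
2^k 4^{k^3} \sum_{j > k} 2^{j^2} \tau_j \leq 14^{-k^2} \quad (k \geq 1).
\end{equation}

Starting from $h_0 = 1$ and $\eps_1 = 1$, we choose $h_k$ and $\eps_{k+1}$ for
$k \geq 1$ so that $h_k/h_{k-1}$ is a finite Blaschke product vanishing at $0$
and
\begin{equation}\label{eq:choice}
\|h_k/h_{k-1}\|_\Delta \leq 4^{-k}, \quad
0 < \eps_{k+1} \leq \tau_{k+1}\eps_k, \quad
\|\xi_{k+1} - e_{k+1}\| \leq 2^{-k-1}.
\end{equation}
Here
\[
\xi_k = \eps_k^{-1} (h_1 \cdots h_{k-1})(T) e,
\]
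so that $\xi_1 = e_1$. To see that this is possible, note that for
$0 \neq b \in \clr$ the operator $b(T)$ is a product of an invertible operator
and finitely many factors $T - \lambda I$. It therefore has dense range, and
so it takes cyclic vectors to cyclic vectors. Suppose that
$h_0, \ldots, h_{k-1}$ and $\eps_k$ have been chosen. Then
$v = T h_{k-1}(T) \xi_k$ is cyclic, and there is a polynomial $p$ with
$\|p(T) v - e_{k+1}\| < 2^{-k-1}$. Take $0 < \theta \leq \tau_{k+1}$ with
$\theta \|p\|_\infty < 4^{-k}$. By Carath\'eodory's theorem
\cite[Theorem I.2.1]{Ga}, every function in the unit ball of $H^\infty(\D)$ is
a locally uniform limit of finite Blaschke products. Applying this to
$\theta p$, we find a finite Blaschke product $b$ with
\[
\|b\|_\Delta \leq 4^{-k}, \qquad
\|\theta^{-1} b(T) v - e_{k+1}\| \leq 2^{-k-1}.
\]
Then $h_k = z b h_{k-1}$ and $\eps_{k+1} = \theta \eps_k$ satisfy
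\eqref{eq:choice}. Property (i) is clear, and $\eps_j/\eps_k \leq \tau_j$ for
$j > k$.

Put $t_k = 1 - 4^{-k}$. With empty products equal to $1$, let
\[
\Phi_k = \prod_{1 \leq j < k} (h_j(z) - w), \qquad
D_{k,t} = \prod_{1 \leq j < l \leq k} \Big(1 - t \frac{h_l}{h_j}\Big), \qquad
D_k = D_{k,1},
\]
and define
\[
\lambda_k = \eps_k D_{k-1}, \qquad \gamma_k = \eps_k D_{k-1,t_k}, \qquad
q_k = \frac{\Phi_k}{\eps_k D_{k,t_k}}.
\]
Observe that
\begin{equation}\label{eq:Phi}
\Phi_k^{[j]} = 0 \quad (j < k), \qquad
\Phi_k^{[k]} = h_1 \cdots h_{k-1} \frac{D_k}{D_{k-1}}.
\end{equation}
For $\zeta$ on the unit circle $\T$ we have
$|1 - t\zeta|^2 = (1-t)^2 + t|1-\zeta|^2$. On $\T$, each of
$|\lambda_k/\gamma_k|$ and $|\gamma_k q_k^{[k]}|$ is a product of at most
$k^2$ factors $|1-\zeta|/|1 - t_k \zeta|$, and so is at most
$t_k^{-k^2/2} \leq 2$. By the maximum principle the same bound holds on
$\overline{\D}$. Furthermore,
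\[
\|\gamma_j\|_\infty \leq 2^{j^2} \eps_j, \qquad
\|q_k\|_\infty \leq 2^k 4^{k^3} \eps_k^{-1}.
\]
Together with \eqref{eq:tau} and \eqref{eq:Phi}, this proves (ii) and (iii).

For $j < l$ we have $|h_l/h_j| \leq 4^{-l}$ on $\Delta$. Hence the product
$\sigma = \prod_{1 \leq j < l} (1 - h_l/h_j)^{-1}$ converges uniformly on
$\Delta$ to a function without zeros. Taking logarithms, we see that
\[
\|1/D_k - \sigma\|_\Delta + \|1/D_{k,t_k} - \sigma\|_\Delta = O(k 4^{-k}).
\]
Let $Y = \sigma(T)$. Since $q_k(T,0)e = D_{k,t_k}(T)^{-1}\xi_k$, property (iv)
follows from \eqref{eq:choice}. In the same way,
$\sum_k \|D_k(T)^{-1} \xi_k - Y e_k\| < \infty$. So there is a bounded
operator $\Xi : \ell^2 \to \clh$ which takes the $k$-th unit vector to
$D_k(T)^{-1}\xi_k$.

It remains to prove (v). As a polynomial in $w$, the function $\Phi_j$ has
degree $j-1$ and leading coefficient $\pm 1$. Hence every $q \in \clp$ has a
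finite Newton expansion $q = \sum_j a_j \Phi_j$ with $a_j \in \clr$. Put
$\alpha_j = \eps_j D_j a_j$. By \eqref{eq:Phi},
\[
\lambda_k q^{[k]} = h_1 \cdots h_{k-1}\, \alpha_k +
\sum_{j < k} \frac{\eps_k}{\eps_j}\, \frac{D_{k-1}}{D_j}\,
\Phi_j^{[k]}\, \alpha_j .
\]
For $z \in \T$ we write this as
$(\lambda_k(z) q^{[k]}(z))_k = L(z) (\alpha_k(z))_k$, where $L(z)$ is a lower
triangular matrix independent of $q$. Its diagonal entries have modulus one,
and the other entries in row $k$ have modulus at most $2^{k^2}\tau_k$. By
\eqref{eq:tau}, $L(z)$ is within $1/2$ of a unitary operator on $\ell^2$. So
$\|L(z)^{-1}\| \leq 2$, and $L(z)^{-1}$, like $L(z)$, is strongly continuous
in $z$. For $\beta \in \bigoplus_k H^2(\D)$, define
\[
\Pi \beta = \int_{\T} (I - \bar{z} T)^{-1}\, \Xi\, L(z)^{-1} \beta(z)\,
\frac{|dz|}{2\pi}.
\]
This operator is bounded. Each $\Pi_k$ is integration against a bounded
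$\clh$-valued function, and is therefore Hilbert--Schmidt. Finally, for
$\beta = (\lambda_k q^{[k]})_k$ the Cauchy formula gives
\[
\Pi \beta = \sum_k \alpha_k(T) D_k(T)^{-1} \xi_k
= \sum_k a_k(T) \Phi_k(T,0) e = q(T,0)e. \qedhere
\]
\end{proof}

We can now construct the two generators.

\begin{Theorem}\label{main}
Let $T$ be a cyclic operator on a non-zero complex Hilbert space $\clh$.
Suppose that $\rho(T) < 1$ and that $T^*$ has no eigenvalues. Then there are
$F, G \in H^2(\D^2)$ and a bounded operator $\pi$ from $\cls = [F,G]$ onto
$\clh$ such that
\[
\pi(zf) = T \pi(f), \qquad \pi(wf) = 0 \qquad (f \in \cls).
\]
In particular, $\cls/\ker \pi$ is similar to $(T,0)$.
\end{Theorem}

\begin{proof}
We use the objects provided by Lemma \ref{model}. List the pairs of positive
integers in the order
\[
(1,1),\ (1,2),\ (2,1),\ (1,3),\ (2,2),\ (3,1),\ \ldots,
\]
and let $(k_n, i_n)$ be the $n$-th pair. The pair $(k,1)$ has number
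$\nu(k) = k(k+1)/2$. Thus $k \leq \nu(k) \leq k^2$, and $k_n < k$ whenever
$n < \nu(k)$.

We shall choose integers $m_n$ with $m_n \geq 14^{2n}$ and
$m_{n+1} \geq 2 m_n$. For $k = k_n$ and $i = i_n$, put
\[
u_n = h_k^{m_n}, \quad J_n = J_{u_n}, \quad P_{k,i} = P_{\clq_{u_n}}, \quad
\Gamma_n = \Gamma_{h_k, m_n}, \quad E_n = E_{h_k, m_n},
\]
and
\[
V_n = 2^{-i} \sqrt{m_n}\, \gamma_k E_n, \qquad
F_n = \prod_{l \leq n} (1 - 6E_l), \qquad G_n = \sum_{l \leq n} V_l,
\]
with $F_0 = 1$ and $G_0 = 0$. For $k \geq 1$, set
\[
A_k = q_k F_{\nu(k)-1}, \qquad B_k = q_k G_{\nu(k)-1}.
\]
These functions belong to $\clp$. By Lemma \ref{disc}(c),
\begin{equation}\label{eq:basic}
\|V_n\| \leq 2^{-i_n}\|\gamma_{k_n}\|_\infty, \quad
\|F_n\|_\infty \leq 7^n, \quad
\|F_n - F_{n-1}\| \leq \frac{7^n}{\sqrt{m_n}} \leq 2^{-n}.
\end{equation}
Hence $F = \lim F_n$ and $G = \lim G_n$ exist in $H^2(\D^2)$.

If $k > k_n$, the powers of $h_k/h_{k_n}$ are orthonormal by
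Lemma \ref{model}(i). So $\|E_n^{[k]}\| = m_n^{-1/2}$, and
$\|(F_n - F_{n-1})^{[k]}\| \leq 2^{-n}$. Summing over $n < \nu(k)$ gives
$\|F_{\nu(k)-1}^{[k]}\| \leq 2$. By Lemma \ref{model}(iii), therefore,
\begin{equation}\label{eq:A}
\|\gamma_k A_k^{[k]}\| \leq 4, \qquad A_k^{[j]} = 0 \quad (j < k).
\end{equation}

\smallskip
\noindent\textit{Choice of the integers.} Suppose that $m_1, \ldots, m_{n-1}$
are fixed, and let $(k,i) = (k_n, i_n)$. The functions $A_j$ and $B_j$ with
$\nu(j) \leq n$ are then already determined. We take $m_n$ so large that, in
addition to the two growth conditions above, the following hold.
\begin{enumerate}
\item[(C1)] $\|\Pi_k (I - P_{k,i})\| \leq 2^{-k} 4^{-i}$.
\item[(C2)] $\|\Gamma_n \Gamma_l^*\| \leq 4^{-n}$ for $l < n$.
\item[(C3)] $2^{-i}\sqrt{m_n}\, |\gamma_k| \geq 12(\|G_{n-1}\|_\infty + 1)$ on
$\D$.
\item[(C4)] $\|J_l V_n^{[k_l]}\|_\infty \leq 2^{-n}$ for $l < n$.
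\item[(C5)] $\|A_k V_n\| \leq 5 \cdot 2^{-i}$, and
$|\langle A_k V_n, A_{k_l} V_l \rangle| \leq 4^{-n}$ for $l < n$.
\item[(C6)] $\|A_j V_n\| \leq 2^{-n}$ whenever $j > k$ and $\nu(j) \leq n$.
\item[(C7)] $\|B_j (F_n - F_{n-1})\| \leq 2^{-n}$ whenever $\nu(j) \leq n$.
\end{enumerate}
These are finitely many requirements, and each holds for all large $m_n$.
For (C1), $\Pi_k$ is compact and $P_{k,i} \to I$ strongly. For (C2), use
Lemma \ref{disc}(b), and for (C3), use Lemma \ref{model}(ii). For (C4),
$V_n \to 0$ weakly, while $f \mapsto J_l f^{[k_l]}$ is a bounded map into a
finite dimensional space of bounded functions. Conditions (C5) and (C6) follow
from Lemma \ref{disc}(c) and \eqref{eq:A}, and (C7) from \eqref{eq:basic}.

\smallskip
\noindent\textit{Construction of $\pi$.} We claim that there is a constant $C$
such that
\begin{equation}\label{eq:bounded}
\|q(T,0)e\| \leq C \|pF + qG\| \qquad (p, q \in \clp).
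\end{equation}
Put $f = pF + qG$ and $\beta_k = \lambda_k q^{[k]}$. The diagonal entries of
the operator matrix $(\Gamma_n \Gamma_l^*)$ have norm at most $4$. By (C2),
the norms of its other entries add up to less than $1$. Hence
\begin{equation}\label{eq:bessel}
\sum_n \|\Gamma_n f\|^2 \leq 5 \|f\|^2.
\end{equation}

Fix $n$, let $(k,i) = (k_n,i_n)$, and compute modulo $1 - 6u_n$ in
$\mathrm{Hol}(\D)$. Since $E_n^{[k]} = u_n$, we have $F_l^{[k]} \equiv 0$ for
all $l \geq n$, and so $F^{[k]} \equiv 0$. Similarly,
$G^{[k]} \equiv \varphi_n$, where
\[
\varphi_n = \frac16\, 2^{-i} \sqrt{m_n}\, \gamma_k + G_{n-1}^{[k]} +
\sum_{l > n} J_n V_l^{[k]}.
\]
By (C3) and (C4), $|\varphi_n| \geq \frac{1}{12} 2^{-i} \sqrt{m_n}\,
|\gamma_k|$ on $\D$. Consequently
\[
\beta_k \equiv \frac{\lambda_k}{\varphi_n}\, f^{[k]}, \qquad
\Big\|\frac{\lambda_k}{\varphi_n}\Big\|_\infty \leq
\frac{24 \cdot 2^i}{\sqrt{m_n}},
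\]
and \eqref{eq:Jmult} gives $2^{-i}\|J_n \beta_k\| \leq 48 \|\Gamma_n f\|$.
Let
\[
X_k = \Big(\sum_{i \geq 1} 4^{-i} \|P_{k,i} \beta_k\|^2\Big)^{1/2}, \qquad
X = \Big(\sum_{k \geq 1} X_k^2\Big)^{1/2}.
\]
Applying Lemma \ref{disc}(a) for each $k$, and then \eqref{eq:bessel}, we get
$X \leq 96 \sqrt{5}\, \|f\|$.

For fixed $k$ the projections $P_{k,i}$ increase to the identity. So
Lemma \ref{model}(v) yields
\[
q(T,0)e = \Pi\big((P_{k,1}\beta_k)_k\big) +
\sum_{k \geq 1} \sum_{i \geq 1} \Pi_k (I - P_{k,i}) P_{k,i+1} \beta_k .
\]
Using $\|P_{k,i}\beta_k\| \leq 2^i X_k$ and (C1), we conclude that
\[
\|q(T,0)e\| \leq 2 \|\Pi\| X + \sum_{k,i} 2^{-k} 4^{-i} 2^{i+1} X_k
\leq (2\|\Pi\| + 2) X.
\]
This proves \eqref{eq:bounded}. Hence the formula
\[
\pi(pF + qG) = q(T,0)e \qquad (p, q \in \clp)
\]
is unambiguous and extends to a bounded operator $\pi : \cls \to \clh$. It
satisfies the two intertwining relations, and its range is dense because $e$
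is cyclic.

\smallskip
\noindent\textit{Surjectivity of $\pi$.} Consider the functions
$f_k = A_k G - B_k F$, which belong to $\cls$. Since
$A_k G_{\nu(k)-1} = B_k F_{\nu(k)-1}$, we have
\[
f_k = \sum_{n \geq \nu(k)} \big(A_k V_n - B_k(F_n - F_{n-1})\big).
\]
Let $v_k$ be the sum of the terms $A_k V_n$ with $k_n = k$. We estimate the
terms $A_k V_n$ with $k_n < k$ by (C6), and those containing $B_k$ by (C7).
For the terms $A_k V_n$ with $k_n > k$ we use \eqref{eq:basic} and
Lemma \ref{model}(iii). This gives
\[
\|f_k - v_k\| \leq 2 \sum_{n \geq \nu(k)} 2^{-n} +
7^{k^2} \|q_k\|_\infty \sum_{j > k} \|\gamma_j\|_\infty
\leq 5 \cdot 2^{-k}.
\]
For every finitely supported sequence of scalars $(c_k)$, condition (C5) gives
\[
\Big\|\sum_k c_k v_k\Big\|^2 \leq
\Big(25 \sum_{i \geq 1} 4^{-i} + 2\sum_{n \geq 1} (n-1) 4^{-n}\Big)
\sum_k |c_k|^2 \leq 9 \sum_k |c_k|^2.
\]
It follows that $\Lambda e_k = f_k$ defines a bounded operator
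$\Lambda : \clh \to \cls$. Now
\[
\pi \Lambda e_k = F_{\nu(k)-1}(T,0)\, q_k(T,0) e.
\]
The functions $F_n(z,0) = \prod_{l \leq n} (1 - 6u_l(z)/m_l)$ converge
uniformly on $\D$, with error $O(2^{-n})$, and their limit $F(z,0)$ has no
zeros. So $F(T,0)$ is invertible and, by Lemma \ref{model}(iv),
\[
\sum_k \|\pi \Lambda e_k - F(T,0) Y e_k\| < \infty.
\]
Thus $\pi\Lambda$ is a compact perturbation of an invertible operator. The
range of $\pi$ therefore contains a closed subspace of finite codimension, and
so it is closed. Being dense, it is all of $\clh$. The last assertion follows
from the open mapping theorem.
\end{proof}

We next show that one generator would not be enough. For a submodule $\cls$,
let $R_z = M_z|_{\cls}$ and $R_w = M_w|_{\cls}$. Recall that $\cls$ is called
\textit{Hilbert--Schmidt} if its core operator
\[
K_{\cls} = I - R_z R_z^* - R_w R_w^* + R_z R_w R_w^* R_z^*
\]
is a Hilbert--Schmidt operator. Every submodule of rank one has this property
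\cite[Theorem C]{LYZ}. Part (b) below adapts the use of Schatten class defects
in \cite{GHH}.

\begin{Proposition}\label{HS}
Let $\cln \subseteq \cls$ be submodules of $H^2(\D^2)$. Suppose that $\cls$ is
Hilbert--Schmidt and that $\rho(C_w) < 1$.
\begin{enumerate}
\item[(a)] If also $\rho(C_z) < 1$, then $\dim (\cls \ominus \cln) < \infty$.
\item[(b)] If $\cln$ is maximal in $\cls$, then
$\dim (\cls \ominus \cln) = 1$.
\end{enumerate}
In particular, the submodule $[F,G]$ of Theorem \ref{main} has rank exactly
$2$.
\end{Proposition}

\begin{proof}
Let $\cle = \cls \ominus \cln$ and $D = I_{\cle} - C_z C_z^*$. Since $\cle$ is
invariant under $R_z^*$ and $R_w^*$, the compression of $K_{\cls}$ to $\cle$
is $K = D - C_w D C_w^*$. As $\rho(C_w) < 1$, the series
\[
D = \sum_{n \geq 0} C_w^n K C_w^{*n}
\]
converges in the Hilbert--Schmidt norm. So $D$ is Hilbert--Schmidt. If
$\rho(C_z) < 1$, then $I_{\cle} = \sum_{n \geq 0} C_z^n D C_z^{*n}$ is compact.
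This proves (a), and with it the last assertion.

Now let $\cln$ be maximal, so that $C_z$ and $C_w$ have no common non-trivial
invariant subspace. If $\cle$ is finite dimensional, they have a common
eigenvector, and $\dim \cle = 1$. Suppose that $\cle$ is infinite dimensional.
Since $C_z^{*n} \to 0$ strongly and $D$ is compact, $C_z$ is not a scalar. Its
kernel and the closure of its range are jointly invariant, so $C_z$ is
injective with dense range. The polar decomposition of $C_z^*$ now shows that
$C_z$ is the sum of a unitary operator $U$ and a Hilbert--Schmidt operator.

Such a sum has a non-trivial hyperinvariant subspace if its spectrum contains
more than one point \cite[Chapter 6]{RR}. If the spectrum is a single point
$\lambda$, then $U$ has essential spectrum $\{\lambda\}$, so
$C_z - \lambda I$ is compact and non-zero. Then $C_z$ has a non-trivial
hyperinvariant subspace by Lomonosov's theorem \cite{Lo}. In both cases this
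subspace is invariant under $C_w$ as well, which is a contradiction.
\end{proof}

Combining the last two results, we obtain the answer to the question in the
introduction.

\begin{Corollary}\label{cor}
For every integer $r \geq 2$ there are a submodule $\cls$ of $H^2(\D^2)$ of
rank $r$ and a maximal submodule $\cln$ of $\cls$ such that
\[
w\cls \subseteq \cln \quad \mbox{and} \quad \dim(\cls \ominus \cln) = \infty.
\]
For $r = 1$ there is no such pair.
\end{Corollary}

\begin{proof}
The inclusion $w\cls \subseteq \cln$ says that $C_w = 0$, so the case $r = 1$
follows from Proposition \ref{HS}(b).

Let $T$ be a quasinilpotent operator on an infinite dimensional complex
Hilbert space $\clh$ with no non-trivial closed invariant subspace
\cite[Corollary 1.1]{Ba}. It is cyclic and $T^*$ has no eigenvalues, so
Theorem \ref{main} provides $F$, $G$ and $\pi$. Let $\cls$ be any submodule of
finite codimension in $[F,G]$. Then $\pi(\cls)$ is an operator range of finite
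codimension in $\clh$, hence closed. It is also non-zero and invariant under
$T$, so $\pi(\cls) = \clh$. With $\cln = \cls \cap \ker\pi$, the quotient
$\cls/\cln$ is therefore similar to $(T,0)$. Thus $\cln$ is maximal in $\cls$,
has infinite codimension, and contains $w\cls$.

It remains to see that such submodules $\cls$ occur in every rank $r \geq 2$.
Order the monomials by increasing degree. Starting from $[F,G]$, impose the
vanishing of the corresponding Taylor coefficients at the origin, one at a
time. Since $F(0,0) \neq 0$, this gives a decreasing chain of submodules in
which each member $\cls''$ has codimension one in its predecessor $\cls'$ and
contains $z\cls' + w\cls'$. If $\cls' = [g_1, \ldots, g_s]$, we may assume
after a linear change of generators that $g_2, \ldots, g_s \in \cls''$, and
then
\[
\cls'' = [z g_1, w g_1, g_2, \ldots, g_s].
\]
So along the chain the rank starts at $2$ and increases by at most one at each
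step. The chain contains the submodule $\cls_d$ of all functions in $[F,G]$
vanishing to order at least $d$ at the origin. The space
$\cls_d \ominus \cls_{d+1}$ has dimension $d+1$, and both shifts compress to
zero on it. By \eqref{eq:rank}, $\rank \cls_d \geq d+1$. Hence the rank takes
every value $r \geq 2$ along the chain.
\end{proof}

The same phenomenon occurs in $H^2(\D^n)$ for every $n > 2$: compose $\pi$
with evaluation of the extra variables at $0$ on the two-generated submodule
$[F,G] \otimes H^2(\D^{n-2})$.

One finite rank is left undecided. If $0 \neq f \in H^2(\D^2)$ and $\cln$ is
maximal in $[f]$, must
\[
\dim ([f] \ominus \cln) = 1?
\]
For $f = 1$ this is \cite[Conjecture 6.11]{LYZ}. By Proposition \ref{HS} and
symmetry, a counterexample would have $\rho(C_z) = \rho(C_w) = 1$, so it
cannot come from the construction given here.

\end{document}
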